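\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\z}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\lb}{\mathbf{l}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
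\newcommand{\cX}{\mathcal{X}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\oD}{\overline{D}}
\newcommand{\Lo}{L^{\rm osc}}
\newcommand{\osym}{\omega_{sym}}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Grassmann structure and the Baxter equation]
{Hidden Grassmann structure in the XXZ model:\\
a proof through the Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jimbo, Miwa and Smirnov computed the expectation values of the fermionic
basis of the XXZ chain for an arbitrary finite Matsubara chain. We give a
shorter proof of their theorem. A telescoping sum shows that the suitably
normalised expectation value of a creation operator lies, up to an explicit
term, in the image of Baxter's difference operator. Its singular part and its
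periods are both read off from this identity, for all spins at once. The
function $\omega$ is introduced as a two-site correlator. Its symmetry then
reduces to a $2\times2$ computation, and the period matrix is shown to be
invertible without any formula for scalar products.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a theorem of Jimbo, Miwa and Smirnov \cite{JMS} on the
correlation functions of the XXZ chain
\[
H_{XXZ}=\tfrac12\sum_{j\in\Z}\bigl(\s^1_j\s^1_{j+1}+\s^2_j\s^2_{j+1}
+\tfrac12(q+q^{-1})\,\s^3_j\s^3_{j+1}\bigr).
\]
Put $S(0)=\frac12\sum_{j\le0}\s^3_j$. The products $q^{2\al S(0)}\mathcal O$,
with $\mathcal O$ a local operator of spin $s$, form a space
$\mathcal W_{\al,s}$. In \cite{HGS,HGSII}, fermionic annihilation operators
$\bb(\z),\cb(\z)$ and creation operators $\bb^*(\z),\cb^*(\z)$ were constructed
on $\mathcal W^{(\al)}=\bigoplus_s\mathcal W_{\al-s,s}$, and ground state
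averages were expressed through them. An extension to finite temperature was
conjectured in \cite{BGKS}.

In \cite{JMS} the thermal average is replaced by a functional $Z^\ka$. It is a
normalised partition function of the six-vertex model on an infinite cylinder,
whose compact (Matsubara) direction carries arbitrary spins and spectral
parameters. The theorem states that, for all $X\in\mathcal W^{(\al)}$,
\begin{align}
Z^\ka\{\bb^*(\z)(X)\}&=\frac1{2\pi i}\oint_\Gamma\omega(\z,\xi)\,
Z^\ka\{\cb(\xi)(X)\}\,\frac{d\xi^2}{\xi^2},\label{mainb}\\
Z^\ka\{\cb^*(\z)(X)\}&=-\frac1{2\pi i}\oint_\Gamma\omega(\xi,\z)\,
Z^\ka\{\bb(\xi)(X)\}\,\frac{d\xi^2}{\xi^2}.\label{mainc}
\end{align}
Here $\Gamma$ is a small circle around $\xi^2=1$, and $\omega$ is built from
deformed Abelian integrals. These relations turn the values of $Z^\ka$ on the
fermionic basis into determinants.

The plan followed in \cite{JMS} is to identify a rational function by its
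singular part and its periods. It is carried out by four separate arguments.
The singular part is found from residues on an inhomogeneous chain. The
vanishing of the periods is reduced to a Matsubara site of spin $1/2$, then to
a difference equation of reduced qKZ type, and then to the submodule structure
of a triple tensor product. The symmetry of $\omega$ comes from a deformed
Riemann bilinear relation. The period matrix is shown to be invertible by
comparing its determinant with the domain wall partition function.

Later, Boos and G\"ohmann \cite{BG} recovered $\omega$ from the two-site density
matrix and described it by integral equations. Aufgebauer and Kl\"umper
\cite{AK} rederived the factorised form of the density matrix from discrete
functional equations. Their solution is worked out for the isotropic chain and
uses operators constructed earlier for zero temperature. We know of no other
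proof of \eqref{mainb}, \eqref{mainc} in full generality. The monograph
\cite{book} was not available to us, and our comparisons refer to \cite{JMS}.

We keep the plan of \cite{JMS} and replace the four arguments. Our main tool is
the identity
\begin{multline}\label{intro-key}
T(\z,\ka)\,Q(\z)\,Z^\ka\{\bb^*(\z)(X)\}
+\eta(\z)\bigl(a(\z)Q(q^{-1}\z)-d(\z)Q(q\z)\bigr)\\
=a(\z)Y(q^{-1}\z)+d(\z)Y(q\z)-T(\z,\ka+\al)Y(\z).
\end{multline}
Here $T$ and $Q$ are eigenvalues of the Matsubara transfer matrix and of a $Q$
operator, $\eta$ is determined by $Z^\ka\{\cb(\z)(X)\}$, and $Y$ is a finite
sum with poles only at $\z^2=1$. Comparing poles in \eqref{intro-key} gives the
singular part, and summation by parts gives the periods. Applied to a single
spin operator, the same argument produces $\omega$ as a two-site correlator. We
check the symmetry of this correlator directly, and deduce from its existence
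that the period matrix is invertible.

From the literature we take the definitions of the operators and the standard
properties of $L$ and $Q$ operators listed in Section 2. No lemma of
\cite{JMS}, and no commutation relation between the fermions, is assumed.
Several ideas are borrowed. The reduction to a finite interval
(Lemma \ref{lem:red}) follows \cite{JMS}. The statements of Lemma
\ref{lem:poles} are known from \cite{HGSII,JMS}, and we reprove them on the
homogeneous chain. Deformed Abelian integrals and their exact forms go back to
\cite{Smi}. The recurrences of Lemma \ref{lem:seq} are an oscillator form of
Baxter's propagation through a vertex \cite{Bax,BLZ}. Taking a two-site
correlator as the definition of $\omega$ is in the spirit of \cite{BG,AK}.
Obtaining linear relations by letting a transfer matrix act on both sides is
reminiscent of \cite{BS}. We have not seen \eqref{intro-key} elsewhere.

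\medskip
The sections are arranged in the following way.

Section 2 describes $Z^\ka$ and the $Q$ operators. Section 3 recalls the
operators $\bb^*$, $\cb$ and reduces their expectation values to a finite
interval.

In Section 4 we prove \eqref{intro-key}, and in Section 5 we extract from it
the singular part and the periods.

Section 6 deals with $\omega$, and Section 7 contains the main theorem.

Appendix A identifies our $\omega$ with the explicit formula of \cite{JMS}.
Appendix B supplies a density statement, used to cover degenerate Matsubara
data.

\section{The functional $Z^\ka$ and the $Q$ operators}

Throughout, $q$ is not a root of unity and $q^{2\al}\notin q^{2\Z}$ (in
\cite{HGSII}, $q^\al$ is an indeterminate). We fix $\log q$, and regard
functions containing non-integral powers of $\z$ as functions of $\log\z$. Put
\[
F\up(\z)=F(q\z),\quad F\dn(\z)=F(q^{-1}\z),\quad \Delta F=F\up-F\dn,\quad
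\psi(\z)=\z^\al\frac{\z^2+1}{2(\z^2-1)}.
\]
We write $F\sim G$ if $F-G$ is regular at $\z=1$. With $e^\pm=(1\pm\s^3)/2$, the
$R$ matrix is
\[
R_{c,j}(\z)=\begin{pmatrix}e_j^++\beta e_j^-&\gamma\s_j^-\\
\gamma\s_j^+&\beta e_j^++e_j^-\end{pmatrix}_c,\qquad
\beta=\frac{\z-\z^{-1}}{q\z-q^{-1}\z^{-1}},\quad
\gamma=\frac{q-q^{-1}}{q\z-q^{-1}\z^{-1}}.
\]
It is symmetric, $R(\z)^{-1}=R(\z^{-1})$, and $R(1)$ is the permutation $P$.

The Matsubara sites $\mm=\mathbf 1,\dots,\nn$ carry representations of
$U_q(\mathfrak{sl}_2)$ of spin $s_\mm$, and parameters $\tau_\mm$. As in
\cite{JMS}, $\sum s_\mm$ is an integer. The monodromy matrix is
\begin{gather*}
T_{c,\M}(\z,\la)=L_{c,\nn}(\z/\tau_\nn)\cdots
L_{c,\mathbf 1}(\z/\tau_{\mathbf 1})\,q^{\la\s^3_c},\\
L_c(\z)=q^{\frac12}\begin{pmatrix}
\z^2q^{\frac{H+1}2}-q^{-\frac{H+1}2}&(q-q^{-1})\z Fq^{\frac{H-1}2}\\
(q-q^{-1})\z q^{-\frac{H-1}2}E&\z^2q^{-\frac{H-1}2}-q^{\frac{H-1}2}
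\end{pmatrix}_c .
\end{gather*}
It satisfies
\begin{equation}\label{RTT}
R_{c,j}(\z/\xi)\,T_{c,\M}(\z,\la)\,T_{j,\M}(\xi,\la)
=T_{j,\M}(\xi,\la)\,T_{c,\M}(\z,\la)\,R_{c,j}(\z/\xi).
\end{equation}
The transfer matrix is $T_\M(\z,\la)=\Tr_cT_{c,\M}(\z,\la)$. Let $\mathbf S$ be
the total spin of the Matsubara chain and $J$ the spin reversal, so that
$JT_{c,\M}(\z,\la)J=\s^1_cT_{c,\M}(\z,-\la)\s^1_c$. For $\la=\ka$ we denote the
entries $T_{11},T_{12},T_{21},T_{22}$ of the monodromy matrix by $A,B,C,D$.

We call the points
$\z_{\mm,j}=\tau_\mm q^{s_\mm-1/2-j}$, $0\le j\le 2s_\mm$,
the $\mm$-th \emph{string}. Put
\[
d=\prod_\mm\Bigl(\frac{\z^2}{\z_{\mm,0}^2}-1\Bigr),\qquad
a=\prod_\mm\Bigl(\frac{\z^2}{\z_{\mm,2s_\mm}^2}-1\Bigr),\qquad
\varphi=\prod_{\mm,j}\Bigl(\frac{\z^2}{\z_{\mm,j}^2}-1\Bigr)^{-1}.
\]
Then $(a\varphi)\up=d\varphi$.

The $q$-oscillator algebra has generators $\ab,\ab^*,q^{\pm N}$ and relations
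\[
q^N\ab=\ab q^{N-1},\quad q^N\ab^*=\ab^*q^{N+1},\quad
\ab\ab^*=1-q^{2N+2},\quad \ab^*\ab=1-q^{2N}.
\]
For $q^{2\la}\notin q^{2\Z}$ we use the cyclic trace which kills elements of
non-zero $N$-weight and sends $q^{2(\la+k)N}$ to $(1-q^{2(\la+k)})^{-1}$. For a
site $j$ of spin $1/2$ put
\[
\Lo_j(\z)=\begin{pmatrix}1-\z^2q^{2N+2}&-\z\ab\\-\z\ab^*&1\end{pmatrix}_j
q^{-N\s^3_j},\qquad
\mathsf F=\begin{pmatrix}1&-\ab\\0&1\end{pmatrix}_c .
\]
The matrix $(1-\z^2)\Lo_j(\z)^{-1}$ is polynomial in $\z$. Multiplying out, one
finds the fusion relation \cite[(2.19)]{HGSII}: the matrix
$\mathsf F^{-1}L_{c,j}(\z)\Lo_j(\z)\mathsf F$ is lower triangular in $c$, with
diagonal entries
\begin{equation}\label{fusion}
(\z^2-1)\,\Lo_j(q\z)\,q^{-\s^3_j/2},\qquad
(q^2\z^2-1)\,\Lo_j(q^{-1}\z)\,q^{\s^3_j/2}.
\end{equation}
This relation is multiplicative in the sites, and $\mathsf F$ commutes with
$q^{\la(\s_c^3+2N)}$.

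The site $\mm$ is an invariant subspace of a product of sites of spin $1/2$ with
parameters $\z_{\mm,j}$, $0\le j<2s_\mm$ (see \cite{KRS}). On this subspace the
product of the $\Lo$ is, by definition, $\Lo_\mm(\z/\tau_\mm)$. The product of
the $L_c$ is $L_{c,\mm}(\z/\tau_\mm)$ times
$\prod_{0<j<2s_\mm}(\z^2/\z_{\mm,j}^2-1)$. This factor also divides the products
of the scalars in \eqref{fusion}. It follows that
\[
\mathcal Q(\z,\la)=\Lo_\nn(\z/\tau_\nn)\cdots\Lo_{\mathbf 1}(\z/\tau_{\mathbf 1})
\,q^{2\la N}\z^{\la-\mathbf S}
\]
satisfies, with $\cX=\mathcal Q(\z,\la)$ and $M=T_{c,\M}(\z,\la)$,
\begin{equation}\label{tri}
\mathsf F^{-1}(M\cX)\,\mathsf F=
\begin{pmatrix}d\,\cX\up&0\\ *&a\,\cX\dn\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:seq}
Suppose that \eqref{tri} holds, where $a,d$ are scalar functions and the entries
$M_{ij}$ do not involve the oscillator. Then the traces
$x_p=\Tr(\ab^p\cX)$, $p\ge0$, satisfy
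\begin{align*}
d\,x_p\up&=M_{11}x_p+M_{21}x_{p+1},&
d\,x_{p+1}\up&=M_{12}x_p+M_{22}x_{p+1},\\
a\,x_p\dn&=M_{22}x_p-M_{21}x_{p+1},&
a\,x_{p+1}\dn&=M_{11}x_{p+1}-M_{12}x_p.
\end{align*}
\end{lem}
\begin{proof}
Equation \eqref{tri} gives
\[
(1,\ab)(M\cX)=d\,\cX\up\,(1,\ab),\qquad
(M\cX)\binom{-\ab}{1}=a\binom{-\ab}{1}\cX\dn .
\]
Multiply each of the four components by $\ab^p$ and take the trace.
\end{proof}

The $Q$ operators are $Q^+_\M(\z,\la)=\Tr\mathcal Q(\z,\la)$ and
$Q^-_\M(\z,\la)=JQ^+_\M(\z,-\la)J$. They commute with $\mathbf S$ and with the
transfer matrices of twist $\la$ \cite{BLZ}. The operator
$\z^{\mp(\la-\mathbf S)}Q^\pm_\M(\z,\la)$ is a polynomial in $\z^2$ with constant
term $(1-q^{\pm2(\la-\mathbf S)})^{-1}$.

Fix a common eigenvector $|\ka\rangle$ of $\mathbf S$ and of the transfer
matrices and $Q$ operators of twist $\ka$. Fix also a common eigencovector
$\langle\ka+\al|$ for the twist $\ka+\al$. Any simple eigenvalue of
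$T_\M(1,\la)$, for instance the dominant one used in \cite{JMS}, provides such a
vector. We denote the eigenvalues by $T,Q^\pm$ and $\tT,\tQ^\pm$ respectively,
and put $\rho=\tT/T$. We assume
\begin{equation}\label{general}
\langle\ka+\al|\ka\rangle\ne0,\qquad T(1)\,\tT(1)\ne0,
\end{equation}
and normalise the scalar product to $1$. The two vectors then have the same spin
$S\in\Z$.

For an operator $x$ on the sites $[1,m]$ and a Matsubara vector $y$, put
\[
(x,y)=T(1)^{-m}\langle\ka+\al|\Tr_{[1,m]}
\bigl(T_{1,\M}(1,\ka)\cdots T_{m,\M}(1,\ka)\,x\bigr)y,\qquad
\langle x\rangle=(x,|\ka\rangle).
\]
The functional of \cite{JMS} is given by
$Z^\ka\{q^{2\al S(0)}x\}=\langle x\rangle$, together with the rule that
translation by one site to the right multiplies $Z^\ka$ by $\rho(1)$. It
vanishes on operators of non-zero spin.

Define the vectors $y_p(\z)=J\Tr\bigl(\ab^p\mathcal Q(\z,-\ka)\bigr)J|\ka\rangle$.
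They have no poles, and $y_0=Q^-|\ka\rangle$. Spin reversal exchanges $A$ with
$D$ and $B$ with $C$, so Lemma \ref{lem:seq} gives
\begin{equation}\label{yrec}
d\,y_p\up=Dy_p+By_{p+1},\quad
d\,y_{p+1}\up=Cy_p+Ay_{p+1},\quad
a\,y_{p+1}\dn=Dy_{p+1}-Cy_p.
\end{equation}
The same lemma at $p=0$ gives the Baxter equation
\begin{equation}\label{baxter}
TQ=aQ\dn+dQ\up\qquad(Q=Q^\pm),
\end{equation}
and likewise for $\tT,\tQ^\pm$.

We say that the data are \emph{regular} if
\begin{itemize}
\item[(R1)] the strings are pairwise disjoint in the $\z^2$ plane;
\item[(R2)] $q^{2\ka},\,q^{2(\ka+\al)}\notin q^{2\Z}$;
\item[(R3)] none of $Q^\pm,\tQ^\pm$ vanishes at any of the points $\z_{\mm,0}$.
\end{itemize}
Under (R1) we have $d(\z_{\mm,0})=0$ and $a(\z_{\mm,j})\ne0$ for $j<2s_\mm$.
Hence \eqref{baxter} determines $Q$ on a string from its value at the first
point. In particular, \emph{on each string $Q^+$ is a constant multiple of
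$Q^-$.}

Regularity is implicit in \cite{JMS}. Conditions (R1) and (R2) give a meaning to
the contours and to the $Q$ operators. If (R3) fails, one of the two period
matrices inverted there has a zero row. We assume regularity up to the end of
Section 6, and remove it in Section 7.

\section{The operators $\bb^*$ and $\cb$}

The fermions commute with translations. By conservation of spin, it is therefore
enough to prove \eqref{mainb} for $X=q^{2(\al+1)S(0)}X_{[1,m]}$, where
$X_{[1,m]}$ has spin $-1$.

Put $\mathsf R=R_{c,m}(\z)\cdots R_{c,1}(\z)$. The adjoint monodromy matrix
$\bT=(\bT_{ij})$ acts on operators $x$ on $[1,m]$ by
\[
\bT x=\mathsf R\,q^{\al\s_c^3}x\,\mathsf R^{-1}
=\begin{pmatrix}\bA x&\bB x\\ \bC x&\bD x\end{pmatrix}_c .
\]
Its poles are at $\z^2=q^{\pm2}$. The entries $\bA,\bD$ are even in $\z$, while
$\bB,\bC$ are odd and vanish at $0$ and $\infty$. With
$\mathsf L=\Lo_m(\z)\cdots\Lo_1(\z)$, put
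\[
\cX=\z^{\al+1}\,\mathsf L\,q^{2\al N}q^{-(\s^3_1+\dots+\s^3_m)}X_{[1,m]}\,
\mathsf L^{-1},\qquad x_p=\Tr(\ab^p\cX).
\]
By \eqref{fusion}, equation \eqref{tri} holds with $M=\bT$ and $a=d=1$; this is
\cite[(2.20)--(2.22)]{HGSII}. Lemma \ref{lem:seq} gives
\begin{equation}\label{xrec}
x_p\up=\bA x_p+\bC x_{p+1},\quad
x_{p+1}\up=\bB x_p+\bD x_{p+1},\quad
x_p\dn=\bD x_p-\bC x_{p+1}.
\end{equation}
The operator $x_p$ has spin $-1-p$, so it vanishes for $p\ge m$. Moreover,
$\z^{-\al-1-p}x_p$ is a rational function of $\z^2$ with no finite pole other
than $\z^2=1$. We call \emph{admissible} any sequence with these two properties
which satisfies \eqref{xrec}. Nothing else about $x_p$ will be used. Note that
\begin{equation}\label{xbax}
(\bA+\bD)x_0=x_0\up+x_0\dn .
\end{equation}

The fermions of \cite{HGSII} are built from the traces
$\kb=\Tr\mathcal M_{21}$ and
$\lb=\Tr(\mathcal M_{11}-\mathcal M_{22}-\ab\mathcal M_{21})$, where
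$\mathcal M=\mathsf F^{-1}(\bT\cX)\mathsf F$.\footnote{We use $\lb$ in the form
in which it enters \cite[Appendix B]{JMS}. In Appendix A of the arXiv version,
the last term of $Y_{a,c,A}$ has $\s^3_a$ in place of $\s^+_a$, which would
violate spin conservation.}
Since $\mathcal M_{21}=\bC\cX$, equations \eqref{tri} and \eqref{xrec} give
\begin{equation}\label{kl}
\kb=\bC x_0,\qquad \lb=\bA x_0-x_0\dn .
\end{equation}
For a general admissible sequence we take \eqref{kl} as the definition.

\begin{lem}\label{lem:growth}
As $\z^{\pm1}\to0$, we have $\kb=O(\z^{\al\pm2})$ and $\lb=O(\z^{\al\pm1})$.
\end{lem}
\begin{proof}
It suffices to show that $x_0=O(\z^{\al\pm1})$. At $\z=0$ this is part of
admissibility. On operators of spin $-1$, $\bA+\bD$ tends to
$q^{\al-1}+q^{1-\al}$ as $\z\to\infty$. If the leading power of $x_0$ is
$\z^{\al-1+2j}$, then \eqref{xbax} forces $q^{2j}=1$ or $q^{2\al-2+2j}=1$. Hence
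$j=0$.
\end{proof}

For a kernel $G(\z,\xi)$ we write
\[
(G*\chi)(\z)=\frac1{2\pi i}\oint_\Gamma G(\z,\xi)\chi(\xi)\frac{d\xi^2}{\xi^2}.
\]
When $\psi$ is used as a kernel, it stands for $\psi(\z/\xi)$, with $\z^2$
outside $\Gamma$. Thus $\psi*\chi$ depends only on the polar part of $\chi$, and
$\psi*\chi\sim\chi$. Following \cite{HGSII}, define
\begin{equation}\label{cf}
\bar\cb=\psi*\kb,\qquad \cb=\tfrac12\psi*(\kb\up+\kb\dn),\qquad
\kb=\Delta\fb+\cb\up+\cb\dn+\bar\cb,
\end{equation}
where $\z^{-\al}\fb$ is rational in $\z^2$ with no finite pole other than
$\z^2=1$. The finite poles of $\kb$ are at $\z^2=1,q^{\pm2}$. Comparing polar
parts and using Lemma \ref{lem:growth}, we find that
$\fb=\frac12\psi*(\kb\dn-\kb\up)+\mathrm{const}\cdot\z^\al$. Finally, put
\begin{equation}\label{g}
\gb=\tfrac12(\fb\up+\fb\dn)\,I_c-\bT\fb+
\begin{pmatrix}-\kb/2&\lb\\0&\kb/2\end{pmatrix}_c .
\end{equation}
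The annihilation and creation operators are given by
\begin{equation}\label{defbc}
\cb(\z)(X)=q^{2\al S(0)}\cb,\qquad
\bb^*(\z)(X)=q^{2\al S(0)}\lim_{r\to\infty}\Tr_c\gb_r .
\end{equation}
Here $\gb_r$ is the conjugate of $\gb$ by $R_{c,r}(\z)\cdots R_{c,m+1}(\z)$, and
the limit is taken coefficientwise in $\z^2-1$.

\begin{lem}\label{lem:poles}
We have $\bT\cb\sim-\frac12\bar\cb\,I_c$ and $\gb\sim0$.
\end{lem}
\begin{proof}
The residue of $R(\z)$ at $\z=q^{-1}$ is proportional to the antisymmetriser. By
the Yang--Baxter equation, $V_+(\z)=R_{c,j}(\z)R_{c',j}(q\z)$ therefore
preserves the subspace of vectors symmetric in $c,c'$. It is regular at $\z=1$.
It is also injective on this subspace at $\z=1$, because the kernel of
$R_{c',j}(q)$ is antisymmetric in $c',j$. Hence $V_+^{\pm1}$ are regular at
$\z=1$ on symmetric vectors. The matrix $V_-(\z)=R_{c,j}(\z)R_{c',j}(q^{-1}\z)$
is the transpose of $V_+(\z^{-1})^{-1}$, so the same holds for $V_-^{\pm1}$ on
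symmetric covectors. Taking the product over $j\in[1,m]$, we obtain
\[
\bT_{ij}\bT_{kl}\up+\bT_{il}\bT_{kj}\up\sim0,\qquad
\bT_{ij}\bT_{kl}\dn+\bT_{kj}\bT_{il}\dn\sim0 .
\]
Apply these relations to $x_0\up$ and $x_0\dn$, which are regular at $\z=1$.
Using \eqref{xbax} at shifted arguments, we get
\begin{align*}
\bT_{i1}\kb\up&\sim0,&
\bT_{i2}\kb\up&\sim-\bT_{i1}\bD\up x_0\up
\sim-\bT_{i1}(\bA+\bD)\up x_0\up\sim-\bT_{i1}x_0,\\
\bT_{2j}\kb\dn&\sim0,&
\bT_{1j}\kb\dn&\sim-\bT_{2j}\bA\dn x_0\dn
\sim-\bT_{2j}(\bA+\bD)\dn x_0\dn\sim-\bT_{2j}x_0 .
\end{align*}
Since $\bA x_0\sim\lb\sim-\bD x_0$, this means that
\[
\bT\kb\up\sim\begin{pmatrix}0&-\lb\\0&-\kb\end{pmatrix},\qquad
\bT\kb\dn\sim\begin{pmatrix}-\kb&\lb\\0&0\end{pmatrix}.
\]
Half the sum of these relations is the first assertion, and half their
difference gives the second.
\end{proof}

For a matrix $G=(G_{ij})$ whose entries are operators on $[1,m]$, put
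\[
\dl G\dr=\sum_{i,j}\bigl(G_{ij},T_{ji}(\z)|\ka\rangle\bigr).
\]

\begin{lem}\label{lem:red}
For every operator $x$ on $[1,m]$ and every Matsubara vector $y$,
\begin{equation}\label{trace}
\tT\,(x,y)=(\bA x,Ay)+(\bD x,Dy)+(\bB x,Cy)+(\bC x,By).
\end{equation}
In particular, $\dl\bT x\dr=\tT\langle x\rangle$, while
$\dl xI_c\dr=T\langle x\rangle$. Furthermore,
\begin{equation}\label{red}
T(\z)\,Z^\ka\{\bb^*(\z)(X)\}=2\dl\gb\dr .
\end{equation}
\end{lem}
\begin{proof}
Write $T_c=T_{c,\M}(\z,\ka)$ and
$T_{[1,m]}=T_{1,\M}(1,\ka)\cdots T_{m,\M}(1,\ka)$. By \eqref{RTT},
$T_{[1,m]}T_c\mathsf R=\mathsf RT_cT_{[1,m]}$. Hence
\[
\Tr_{c,[1,m]}\bigl(T_{[1,m]}T_c\,\bT x\bigr)
=T_\M(\z,\ka+\al)\Tr_{[1,m]}\bigl(T_{[1,m]}x\bigr),
\]
which is \eqref{trace}.

The matrix $\gb_r$ is proportional to $I_c$ modulo $(\z-1)^{r-m}$. For $r=m$
this holds because $\gb\sim0$. In passing from $r$ to $r+1$, the part
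proportional to $I_c$ commutes with $R_{c,r+1}$. The leading term of the
remainder is conjugated by $P_{c,r+1}$, and so becomes proportional to $I_c$.
Thus, on the interval $[1,r]$,
\[
2\dl\gb_r\dr=T(\z)\langle\Tr_c\gb_r\rangle\mod(\z-1)^{r-m}.
\]
On the other hand, \eqref{RTT} moves $T_c$ to the left of $T_{[m+1,r]}$ and
removes the conjugation of $\gb$. The trace over $[m+1,r]$ then gives
$T(1)^{r-m}$, so that $\dl\gb_r\dr=\dl\gb\dr$. Let $r\to\infty$.
\end{proof}

\section{Baxter equation for $Z^\ka\{\bb^*(\z)(X)\}$}

Fix an admissible sequence, and introduce the scalar functions
\[
W=2\dl\gb\dr,\quad \chi=\langle\cb\rangle,\quad F=\langle\fb\rangle,\quad
K=\langle\kb\rangle,\quad \eta=K-\Delta F=\chi\up+\chi\dn+\langle\bar\cb\rangle .
\]
We shall use the difference operators
\[
\cL(Y)=aY\dn+dY\up-\tT Y,\qquad \oD G=G\up+G\dn-2\rho G .
\]
Lemmas \ref{lem:poles} and \ref{lem:red} give
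$\langle\bar\cb\rangle\sim-2\rho\chi$. Therefore
\begin{equation}\label{eta}
\eta=\bigl(\oD_\xi\psi(\z/\xi)\bigr)*\chi .
\end{equation}
Lemma \ref{lem:red} and \eqref{g} give
\begin{equation}\label{W}
W=T\,\oD F+2h-TK,\qquad h=(\lb,C|\ka\rangle)+(\kb,D|\ka\rangle).
\end{equation}
For a solution $Q$ of \eqref{baxter} put $\delta_Q=aQ\dn-dQ\up$. Substituting
\eqref{baxter} for $TQ$, we find that for any function $G$
\begin{equation}\label{DG}
Q\,T\,\oD G=2\cL(GQ)+\delta_Q\,\Delta G .
\end{equation}
Taking $G=F$, we obtain from \eqref{W}
\begin{equation}\label{WQ}
WQ+\eta\,\delta_Q=2\cL(FQ)+2\bigl(hQ-K\,dQ\up\bigr).
\end{equation}
For $Q=Q^-$ the last term also lies in the image of $\cL$. This is the central
step of the proof.

\begin{lem}\label{lem:key}
For $Q=Q^-$ we have
\begin{equation}\label{key}
WQ+\eta\,\delta_Q=\cL(Y),\qquad Y=2FQ+2\sum_{p=0}^{m-1}(x_p,y_{p+1}).
\end{equation}
The function $Y$ has poles only at $\z^2=1$.
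\end{lem}
\begin{proof}
Put $\hat x_p=(\bA-\bD)x_p+\bC x_{p+1}$. By \eqref{xrec} and \eqref{yrec},
\[
\hat x_0=\lb,\qquad \hat x_{p+1}=\bB x_p,\qquad (A-D)y_{p+1}+Cy_p=By_{p+2}.
\]
The same recurrences give
\begin{align*}
&(x_p\up,d\,y_{p+1}\up)+(x_p\dn,a\,y_{p+1}\dn)\\
&\quad=(\bA x_p+\bC x_{p+1},\,Ay_{p+1}+Cy_p)
+(\bD x_p-\bC x_{p+1},\,Dy_{p+1}-Cy_p)\\
&\quad=(\bA x_p,Ay_{p+1})+(\bD x_p,Dy_{p+1})+(\hat x_p,Cy_p)
+(\bC x_{p+1},By_{p+2}).
\end{align*}
Subtract \eqref{trace} with $x=x_p$ and $y=y_{p+1}$. The result is
\[
\cL\bigl((x_p,y_{p+1})\bigr)=\Lambda_p-\Lambda_{p+1},\qquad
\Lambda_p=(\hat x_p,Cy_p)-(\bC x_p,By_{p+1}).
\]
We have $\Lambda_m=0$, because $x_m=x_{m+1}=0$. Since $By_1=d\,y_0\up-Dy_0$, we
also have $\Lambda_0=hQ-K\,dQ\up$. Sum over $p$ and use \eqref{WQ}.
\end{proof}

\section{Singular part and periods}

In this section we assume in addition that
\begin{equation}\label{base}
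\text{no string meets }\z^2=1,\ q^{\pm2},\qquad Q^-(q)\,Q^-(q^{-1})\ne0 .
\end{equation}
Let $\cV_\nn$ be the span of $\z^{\al+2j}$, $0\le j\le\nn$. As in \cite{JMS}, put
\begin{align*}
\osym(\z,\xi)={}&\Bigl(\frac{4a(\xi)d(\z)}{T(\z)T(\xi)}-1\Bigr)\psi(q\z/\xi)
-\Bigl(\frac{4a(\z)d(\xi)}{T(\z)T(\xi)}-1\Bigr)\psi(q^{-1}\z/\xi)\\
&+2\bigl(\rho(\z)-\rho(\xi)\bigr)\psi(\z/\xi).
\end{align*}

\begin{lem}\label{lem:sing}
We have $W-T\cdot(\osym*\chi)\in\cV_\nn$.
\end{lem}
\begin{proof}
The entry $D$ is an even polynomial of degree $2\nn$, and $C$ is an odd one of
lower degree. By \eqref{W} and Lemmas \ref{lem:growth} and \ref{lem:poles},
$\z^{-\al}W$ is rational in $\z^2$, is $O(\z^{2\nn})$ at infinity, and has
finite poles only at $\z^2=q^{\pm2}$. The same is true of
$\z^{-\al}T\cdot(\osym*\chi)$. It remains to compare the polar parts.

Let $Q=Q^-$ and $\delta=\delta_Q$. At the points $1$, $q$, $q^{-1}$, equation
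\eqref{key} reads
\[
2\rho\chi\delta\sim\tT Y,\qquad
W\up Q\up\sim a\up Y-\chi\delta\up,\qquad
W\dn Q\dn\sim d\dn Y-\chi\delta\dn .
\]
The first relation gives $Y\sim2\chi\delta/T$. By the Baxter equation,
\[
\delta=TQ-2dQ\up=2aQ\dn-TQ,\quad
\delta\up=2a\up Q-T\up Q\up,\quad
\delta\dn=T\dn Q\dn-2d\dn Q .
\]
Substituting, and dividing by $Q\up$ and $Q\dn$ respectively, we obtain
\[
W\up\sim\Bigl(T\up-\frac{4a\up d}T\Bigr)\chi,\qquad
W\dn\sim\Bigl(\frac{4a\,d\dn}T-T\dn\Bigr)\chi .
\]
These are the polar parts of $T\cdot(\osym*\chi)$.
\end{proof}

For $\mm\ge\mathbf 1$ let $\Gamma_\mm$ encircle the $\mm$-th string, and let
$\Gamma_{\mathbf 0}$ encircle $\z^2=0$. For $\mm\ge\mathbf 1$, an integral over
$\Gamma_\mm$ means $2\pi i$ times the sum of the residues at the points
$\z_{\mm,j}$; this makes sense for multivalued integrands too. Define the periods
\[
\Pi_\mm(W,\eta)=\int_{\Gamma_\mm}\bigl(WQ^++\eta\,\delta_{Q^+}\bigr)\,
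\tQ^-\varphi\,\frac{d\z^2}{\z^2},\qquad \Pi_\mm(W)=\Pi_\mm(W,0).
\]
The $\Pi_\mm(W)$ are the deformed Abelian integrals of \cite{JMS}.

Summation by parts takes the following form. For $\tQ=\tQ^-$ and any $Y$, the
Baxter equation and the relation $(a\varphi)\up=d\varphi$ give
\[
\cL(Y)\,\tQ\varphi=\Theta\up-\Theta,\qquad
\Theta=a\varphi\,(Y\tQ\dn-Y\dn\tQ).
\]
Since $a\varphi$ is regular at the last point of a string and $d\varphi$ at the
first, the residues cancel in pairs. Hence
\begin{equation}\label{parts}
\int_{\Gamma_\mm}\cL(Y)\,\tQ^-\varphi\,\frac{d\z^2}{\z^2}=0,
\end{equation}
provided that $Y,Y\up,Y\dn$ are regular on the string. This is also true for
$\mm=\mathbf 0$ if $\z^{S-\ka-\al}Y$ is a function of $\z^2$ regular at $0$,
because then $\Theta\up-\Theta$ vanishes at $0$. In particular, by \eqref{DG},
\begin{equation}\label{convert}
\Pi_\mm(0,\Delta G)=\Pi_\mm(T\,\oD G),\qquad G\in\z^\al\C[\z^2].
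\end{equation}

\begin{lem}\label{lem:per}
We have $\Pi_\mm(W,\eta)=0$ for $\mm=\mathbf 0,\dots,\nn$.
\end{lem}
\begin{proof}
Let $\mm\ge\mathbf 1$. The poles of $\varphi$ are simple, and $d$, $a$ vanish at
the first and the last point of the string respectively. So the period involves
only the values of $Q^+$ on the string. We may therefore replace $Q^+$ by a
multiple of $Q^-$, and apply \eqref{key} and \eqref{parts}.

For $\mm=\mathbf 0$, use \eqref{WQ} with $Q=Q^+$. The first term contributes
zero by \eqref{parts}. The second has no residue, because $h$ and $K$ are
$O(\z^{\al+2})$ by Lemma \ref{lem:growth}.
\end{proof}

\section{The function $\omega(\z,\xi)$}

Take $m=1$. Put $\theta=\z^\al/(\z-\z^{-1})$, $\bar\beta(\z)=\beta(\z^{-1})$ and
$\bar\gamma(\z)=\gamma(\z^{-1})$. Directly from the definitions,
\begin{gather*}
\bA\s^-=q^\al\beta\s^-,\quad \bB\s^-=0,\quad
\bC\s^-=q^\al\gamma e^++q^{-\al}\bar\gamma e^-,\quad
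\bD\s^-=q^{-\al}\bar\beta\s^-,
\end{gather*}
and
\begin{equation}\label{theta}
\begin{aligned}
\theta\up&=q^\al\beta\theta,&\qquad q^\al\gamma\theta&=q^\al\psi-\psi\up,\\
\theta\dn&=q^{-\al}\bar\beta\theta,&
q^{-\al}\bar\gamma\theta&=q^{-\al}\psi-\psi\dn .
\end{aligned}
\end{equation}
Thus $x_0=\theta\s^-$, $x_p=0$ $(p\ge1)$ is an admissible sequence. For this
sequence,
\[
\kb=\psi q^{\al\s^3}-\psi\up e^+-\psi\dn e^-,\quad \lb=\Delta\theta\,\s^-,\quad
\cb=-\tfrac12\psi,\quad \fb=-\tfrac12\psi\s^3 .
\]
Let us call the space $c$ site $2$, and put $\check R=R_{2,1}(\z)P$ and
$\Xi=q^{\al\s_1^3}\s_2^3$. Then $\Omega=-4\gb$ equals
\begin{equation}\label{Omega}
\begin{split}
\Omega(\z)={}&(\psi\up+\psi\dn)(\s_1^3-\s_2^3)-\Delta\psi\,\s_1^3\s_2^3
-4\Delta\theta\,\s_1^-\s_2^+\\
&+2\psi\,\bigl(\Xi-\check R\,\Xi\,\check R^{-1}\bigr).
\end{split}
\end{equation}
It is regular at $\z=1$ by Lemma \ref{lem:poles}. We define
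\begin{equation}\label{omega}
\omega(\z,\xi)=\omega(\z,\xi|\ka,\al)=
\frac{\langle\ka+\al|\Tr_{1,2}\bigl(T_{1,\M}(\xi,\ka)\,T_{2,\M}(\z,\ka)\,
\Omega(\z/\xi)\bigr)|\ka\rangle}{T(\xi)\,T(\z)} .
\end{equation}
This definition needs only \eqref{general}, and the function is holomorphic near
$\z=\xi=1$.

\begin{lem}\label{lem:om}
For all but finitely many values of $\xi^2$, we have as functions of $\z$
\[
T\cdot(\omega-\osym)\in\cV_\nn,\qquad
\Pi_\mm\bigl(T\omega,\oD_\xi\psi(\z/\xi)\bigr)=0\quad(\mm=\mathbf 0,\dots,\nn).
\]
\end{lem}
\begin{proof}
For the above sequence, $\chi=-\psi/2$ and $W=-\frac12T(\z)\,\omega(\z,1)$.
Also, $G*\chi=-\frac12G(\z,1)$ for any kernel $G$ regular at $\xi=1$. So, under
\eqref{base}, the case $\xi=1$ follows from \eqref{eta} and Lemmas
\ref{lem:sing} and \ref{lem:per}. The general case reduces to it on dividing
$\z$ and all the $\tau_\mm$ by $\xi$. This keeps the eigenvectors and the
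regularity of the data. The rescaled data satisfy \eqref{general} and
\eqref{base} for all but finitely many $\xi^2$.
\end{proof}

For the twists $-\ka$ and $-\ka-\al$ we always take the eigenvectors
$J|\ka\rangle$ and $\langle\ka+\al|J$. We write $\bJ$ for conjugation by
$\prod_j\s^1_j$.

\begin{lem}\label{lem:sym}
We have $\omega(\xi,\z|-\ka,-\al)=\omega(\z,\xi|\ka,\al)$.
\end{lem}
\begin{proof}
Under $(\z,\al)\mapsto(\z^{-1},-\al)$, the functions $\psi$ and $\theta$ change
sign and $\check R$ is inverted. Hence this substitution, followed by $\bJ$,
turns $\Omega$ into
\[
\Omega'=(\psi\up+\psi\dn)(\s_1^3-\s_2^3)-\Delta\psi\,\s_1^3\s_2^3
-4\Delta\theta\,\s_1^+\s_2^-+2\psi\,\bigl(\Xi-\check R^{-1}\Xi\,\check R\bigr).
\]
By \eqref{RTT}, with $\check R=\check R(\z/\xi)$,
\[
T_{1,\M}(\xi,\ka)T_{2,\M}(\z,\ka)\,\check R
=\check R\,T_{1,\M}(\z,\ka)T_{2,\M}(\xi,\ka).
\]
So it suffices to show that $\Omega\check R=\check R\,\Omega'$.

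This is clear on vectors of spin $\pm1$. On vectors of spin $0$ we have
$\check R=\gamma+\beta(\Sigma^++\Sigma^-)$, where
$\Sigma^\pm=\s_1^\pm\s_2^\mp$. With $\Sigma=\Sigma^+-\Sigma^-$, it follows that
\[
[\s_1^3-\s_2^3,\check R]=4\beta\Sigma,\quad
[\Xi,\check R]=-(q^\al+q^{-\al})\beta\Sigma,\quad
\Sigma^-\check R-\check R\,\Sigma^+=-\gamma\Sigma .
\]
Using \eqref{theta}, we obtain
\begin{align*}
\Omega\check R-\check R\,\Omega'
&=4\Bigl(\beta\bigl(\psi\up+\psi\dn-(q^\al+q^{-\al})\psi\bigr)
+\gamma\,\Delta\theta\Bigr)\Sigma\\
&=-4q^{-\al}\theta\,(\beta\bar\gamma+\gamma\bar\beta)\,\Sigma=0 .
\end{align*}
The last equality is an entry of the relation $R(\z)R(\z^{-1})=1$.
\end{proof}

We now show that the solvability of the conditions in Lemma \ref{lem:om} implies
the uniqueness of the solution. Expand
$\psi=\psi(\z/\xi)=-\frac12(\z/\xi)^\al-\sum_{j\ge1}(\z/\xi)^{\al+2j}$ at
$\xi=\infty$, and define $\Psi=\Delta^{-1}\psi$ term by term. In what follows,
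shifts act on $\z$, and a subscript $\xi$ denotes the value at $\xi$. Put
\[
H=\tfrac14\,TT_\xi\,\bigl(\osym+\oD_\z\oD_\xi\Psi\bigr).
\]
Using $\Psi^{\uparrow\uparrow}+\Psi^{\downarrow\downarrow}=2\Psi+\Delta\psi$ and
$\Psi\up+\Psi\dn=2\Psi\up-\psi=2\Psi\dn+\psi$, we find
\begin{equation}\label{H}
H=(TT_\xi+\tT\tT_\xi)\Psi-T\tT_\xi\Psi\up-\tT T_\xi\Psi\dn
+a_\xi d\,\psi\up-a\,d_\xi\psi\dn .
\end{equation}
By \eqref{convert}, the second assertion of Lemma \ref{lem:om} gives the
following equality of expansions at $\xi=\infty$:
\begin{equation}\label{linear}
\Pi_\mm\bigl(TT_\xi(\omega-\osym)\bigr)=-4\,\Pi_\mm(H).
\end{equation}

\begin{lem}\label{lem:det}
The matrix $\mathcal A^+=\bigl(\Pi_\mm(\z^{\al+2j})\bigr)_{0\le\mm,j\le\nn}$ is
invertible.
\end{lem}
\begin{proof}
Suppose that a non-trivial linear combination $\Pi$ of the $\Pi_\mm$ vanishes on
$\cV_\nn$. By regularity, the $\Pi_\mm$ are non-zero combinations of evaluations
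on disjoint finite sets. They are therefore linearly independent on
$\z^\al\C[\z^2]$. Let $j\ge1$ be the least integer such that
$\Pi(\z^{\al+2\nn+2j})\ne0$.

Lemma \ref{lem:om} and \eqref{linear} give $\Pi(H)=0$. By \eqref{H},
$H=\sum_{i\ge0}(\z/\xi)^{\al+2i}H_i$, where $H_i$ is a polynomial of degree at
most $\nn$ in each of $\z^2$ and $\xi^2$. Hence the coefficient of
$\xi^{-\al+2\nn-2j}$ in $H$ is $\varepsilon\,\z^{\al+2\nn+2j}$ plus lower powers
of $\z$, where $\varepsilon$ is the coefficient of $(\z\xi)^{2\nn}$ in $H_j$.
Thus $\varepsilon=0$.

Put $t=q^\nn\prod\tau_\mm^{-2}$, $u=q^{\ka+S}$, $v=q^{\ka+\al+S}$ and
$w=q^{\al+2j}$. The leading coefficients of $T$, $\tT$ and $ad$ are
$t(u+u^{-1})$, $t(v+v^{-1})$ and $t^2$. Formula \eqref{H} gives
\begin{align*}
-\frac{w-w^{-1}}{t^2}\,\varepsilon
&=(u+u^{-1})^2+(v+v^{-1})^2+(w-w^{-1})^2\\
&\qquad-(u+u^{-1})(v+v^{-1})(w+w^{-1})\\
&=w^{-2}(w-uv)(w-u^{-1}v^{-1})(w-uv^{-1})(w-u^{-1}v).
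\end{align*}
The first two brackets are non-zero by (R2). The third is non-zero because
$q^{2\al}\notin q^{2\Z}$, and the fourth because $j\ge1$. This is a
contradiction.
\end{proof}

\section{Main theorem}

\begin{thm}
Assume \eqref{general}. Suppose that the eigenvalues $T(1)$ and $\tT(1)$ are
simple, or that the data are regular. Then \eqref{mainb} and \eqref{mainc} hold
for all $X\in\mathcal W^{(\al)}$, with $\omega$ given by \eqref{omega}. For
regular data, $\det\mathcal A^+\ne0$, and $\omega$ coincides with the function
\eqref{explicit} by which it is defined in \cite{JMS}.
\end{thm}
\begin{proof}
First let the data be regular and satisfy \eqref{base}. Integrate the assertions
of Lemma \ref{lem:om} against $\chi(\xi)$ over $\Gamma$. Comparing with
\eqref{eta} and Lemmas \ref{lem:sing} and \ref{lem:per}, we see that
$W-T\cdot(\omega*\chi)$ belongs to $\cV_\nn$ and has zero periods. By Lemma
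\ref{lem:det} it vanishes. In view of \eqref{defbc} and \eqref{red}, this is
\eqref{mainb}.

The additional assumptions are removed by continuity. Expand both sides of
\eqref{mainb} in $\z^2-1$. Each coefficient is a finite expression in the values
of $Z^\ka$ on fixed operators and in the Taylor coefficients of \eqref{omega}.
It is therefore continuous in $\ka$, the $\tau_\mm$ and the eigenvectors, as long
as \eqref{general} holds. Multiplying all the $\tau_\mm$ by a number close to,
but different from, $1$ keeps the eigenvectors and ensures \eqref{base}. This
proves \eqref{mainb} for all regular data. If the eigenvalues are simple, the
eigenvectors depend continuously on $\ka$ and the $\tau_\mm$, and by Appendix B
the given data are a limit of regular ones.

To prove \eqref{mainc}, we may assume that $X\in\mathcal W_{\al-1,1}$. On this
space, by the definitions of \cite{HGSII},
\[
\cb^*(\z)=-\nu\,\bJ\,\bb^*(\z)\big|_{\al\to-\al}\,\bJ,\qquad
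\bb(\z)=\nu\,\bJ\,\cb(\z)\big|_{\al\to-\al}\,\bJ,
\]
with one and the same constant $\nu=q^{-\al}-q^{\al-2}$. Also,
$Z^\ka\circ\bJ$ is the functional attached to $(-\ka,-\al)$. Hence \eqref{mainb}
for $(-\ka,-\al)$ gives \eqref{mainc} with the kernel $\omega(\z,\xi|-\ka,-\al)$.
By Lemma \ref{lem:sym}, this kernel equals $\omega(\xi,\z)$.

The last statement follows from Lemma \ref{lem:det} and Appendix A.
\end{proof}

By the same continuity, in the case of simple eigenvalues \eqref{omega} agrees
with \eqref{explicit} at any non-regular point where the ingredients of the
latter are finite and $\det\mathcal A^+\ne0$.

\appendix

\section{Explicit formula for $\omega$}

We use the notation of \eqref{H}. In \cite[Sections 5 and 7]{JMS} one puts
\begin{align*}
r^+(\z,\xi)={}&T\,\Delta^{-1}\bigl(\psi\,(T-T_\xi)-\psi\up(\tT\up-\tT_\xi)\bigr)\\
&+\tT\,\Delta^{-1}\bigl(\psi\,(\tT-\tT_\xi)-\psi\dn(T\dn-T_\xi)\bigr)\\
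&+(a\up-a_\xi)\,d\,\psi\up-(d\dn-d_\xi)\,a\,\psi\dn ,
\end{align*}
where $\Delta^{-1}$ is taken in $\z^\al\C[\z^2]$. With
$v^\pm(\z)=(\z^{\pm\al+2j})_{0\le j\le\nn}$, the matrix $\mathcal B^+$ is defined
by $(\mathcal B^+v^-(\xi))_\mm=\Pi_\mm(r^+)$. The function of \cite{JMS} is
\begin{equation}\label{explicit}
\osym(\z,\xi)+\frac4{T(\z)T(\xi)}\,
v^+(\z)^t(\mathcal A^+)^{-1}\mathcal B^+v^-(\xi).
\end{equation}
By Lemma \ref{lem:om}, Lemma \ref{lem:det} and \eqref{linear}, it equals
\eqref{omega} provided that $\Pi_\mm(r^++H)=0$ for all $\mm$.

Expand at $\xi=\infty$. By \eqref{H}, the terms of $r^+$ carrying a subscript
$\xi$ add up to $-H$. Hence
\[
r^++H=TG\up-\tT G+a\up d\,\psi\up-a\,d\dn\psi\dn,\qquad
G=\Delta^{-1}\bigl(\psi\dn T\dn-\psi\,\tT\bigr).
\]
For $Q=Q^+$, the Baxter equation gives
\begin{align*}
\cL(GQ)&=(TG\up-\tT G)\,Q-aQ\dn\Delta G,\\
\cL(\psi\,aQ\dn)&=(a\up d\,\psi\up-a\,d\dn\psi\dn)\,Q+aQ\dn\Delta G .
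\end{align*}
So $(r^++H)Q=\cL(GQ+\psi\,aQ\dn)$. Applying \eqref{parts} to each coefficient of
the expansion, we conclude that $\Pi_\mm(r^++H)=0$.

\section{Density of regular data}

An arbitrarily small change of the $\tau_\mm$ ensures (R1). Given (R1), we show
that the operators $Q^\pm_\M(\z_{\mm,0},\la)$ are invertible for all $\la$
outside a countable set. Then (R2) and (R3) hold for all $\ka$ outside a
countable set.

By spin reversal it is enough to consider $Q^+_\M$. We may also work on the
product of sites of spin $1/2$, of which the Matsubara space is an invariant
subspace. The operator $\z^{\mathbf S-\la}Q^+_\M(\z,\la)$ is rational in
$q^{2\la}$. At $q^{2\la}=0$ the trace becomes the vacuum expectation value in the
Fock representation, where $\ab|0\rangle=0$ and $N|0\rangle=0$.

In a non-zero off-diagonal matrix element, the first site at which the spin
changes must contribute $\ab^*$. The resulting matrix is therefore triangular in
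the lexicographic order. Its diagonal entries are products of factors
$1-\z^2/\z_{\mm',j}^2$ with $1\le j\le2s_{\mm'}$. By (R1), none of them vanishes
at $\z=\z_{\mm,0}$. Thus the determinant is a non-zero rational function of
$q^{2\la}$, as required.

\end{document}
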